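\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}

\title{A short proof of asymptotic normality for the Amorino--Gloter drift estimator of an ergodic jump diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amorino and Gloter introduced a minimum contrast estimator for the drift parameter of a discretely observed ergodic jump diffusion. They showed that it is consistent and asymptotically normal with the efficient variance, however slowly the sampling step tends to zero. We give a short, self-contained proof of this theorem. Two $L^2$ estimates on a single increment yield a quadratic expansion of the contrast over the whole parameter set, and both conclusions are read from it. The proof uses neither an expansion of the truncated conditional mean nor derivatives of the stochastic flow. It needs no bound on the activity of the small jumps and works for every threshold exponent in $(0,1/2)$.
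\end{abstract}

\section{Introduction}

Stochastic differential equations with jumps are standard models in finance (Merton, 1976) and in neuroscience (Ditlevsen \& Greenwood, 2013). We are concerned with the parameter $\theta$ in
\[
dX_t^\theta=b(\theta,X_t^\theta)\,dt+a(X_t^\theta)\,dW_t+\gamma(X_{t-}^\theta)\,dL_t ,
\]
where $W$ is a Brownian motion and $L$ a centred pure jump L\'evy process. The solution is ergodic and is recorded at times $t_0<\dots<t_n$, with $t_n\to\infty$ and largest step $\Delta_n\to0$.

Contrasts built on the Euler scheme are biased, and the bias is negligible only if $\Delta_n$ decreases fast enough. For continuous diffusions this restriction was relaxed in stages (Florens-Zmirou, 1989), (Yoshida, 1992), (Kessler, 1997). With jumps, one also discards the large increments, and the permitted steps then depend on the L\'evy measure near zero (Shimizu \& Yoshida, 2006), (Shimizu, 2006), (Gloter, Loukianova, \& Mai, 2018). The restriction was removed in (Amorino \& Gloter, 2020), cited below as [AG]. Their contrast centres each observation at an exact truncated conditional mean $m_{\theta,h}$. Their main result, Theorems 5 and 6 of [AG], says that its minimiser is consistent and asymptotically normal at rate $\sqrt{t_n}$, with the efficient variance.

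The proof in [AG] is long. It expands $m_{\theta,h}$ by iterating Dynkin's formula, separately for summable and non-summable jumps. It bounds the probability that an increment falls where the truncation function varies, and differentiates the solution three times in $\theta$. It then studies the contrast and its first two derivatives in turn, with two tightness arguments. The sequel (Amorino \& Gloter, 2021) builds on the same expansions, and the nonparametric study of smoothly truncated increments in (Mies, 2021) also iterates the generator. We know of no earlier proof of the theorem that avoids these expansions.

Our starting point is that the value of $m_{\theta,h}$ is never needed. The contrast involves only the differences $m_{\theta,h}-m_{\theta',h}$ and the truncated residual at the true parameter $\theta_0$. The proof has three steps.
\begin{enumerate}
\item Solving the equation for $\theta$ and $\theta'$ with the same noise shows that $m_{\theta,h}-m_{\theta',h}$ equals $h(b(\theta,\cdot)-b(\theta',\cdot))$ up to $o(h)|\theta-\theta'|$. The bias caused by the jumps cancels without being computed.
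\item The truncated residual is centred, and lies within $o(\sqrt h)$ of the Brownian increment $a(x)W_h$ in $L^2$.
\item Hence the contrast is quadratic in $u=\sqrt{t_n}(\theta-\theta_0)$, with a leading coefficient continuous in $\theta$, up to an error $o_\Prob(1)(1+u^2)$. One integration against $du/(1+u^2)$ makes this uniform over the whole parameter set.
\end{enumerate}
We obtain the theorem of [AG] in full, under weaker hypotheses (Remarks \ref{R:assumptions} and \ref{R:k}). No result of [AG] is used, and the ergodic theorem we need is also proved. The expansions of [AG] remain useful for computing the estimator, and we do not reprove them.

Several ingredients are borrowed. The estimator and its exact centring are those of [AG]. That exact centring removes conditions on the step is familiar from martingale estimating functions (Bibby \& S{\o}rensen, 1995), (Jakobsen \& S{\o}rensen, 2019). The moment bounds of Lemma \ref{L:moments} are of a standard type (Jacod \& Protter, 2012, Chapter 2). Step 3 is a weighted, one-dimensional form of the Sobolev bounds used in quasi-likelihood analysis (Yoshida, 2011). The passage from a quadratic expansion to the limit law is the comparison argument of (Pollard, 1985).

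Section \ref{S:model} lists the assumptions, and Section \ref{S:main} defines the estimator and states the theorems. Section \ref{S:limit} records a law of large numbers and a central limit theorem. The three steps are carried out in Section \ref{S:proof}. The Appendix proves the standard facts stated in Sections \ref{S:model} and \ref{S:limit}.

\section{Model, assumptions}\label{S:model}

The parameter set $\Theta\subset\R$ is compact, the true value $\theta_0$ lies in its interior, and $\T:=[\min\Theta,\max\Theta]$. Let $\tilde\mu$ be a compensated Poisson measure with intensity $dt\,F(dz)$, where $F$ is a L\'evy measure, and put $L_t=\int_0^t\int z\,\tilde\mu(ds,dz)$. The model is
\begin{equation}\label{E:model}
X_t^\theta=X_0^\theta+\int_0^tb(\theta,X_s^\theta)\,ds+\int_0^ta(X_s^\theta)\,dW_s+\int_0^t\gamma(X_{s-}^\theta)\,dL_s ,
\end{equation}
with $X_0^\theta$, $W$ and $L$ independent. We write $X=X^{\theta_0}$, and $(\mathcal F_t)$ for the filtration generated by $X_0$, $W$ and $L$. A dot denotes a derivative in $\theta$, and $\|\cdot\|$ is the norm of $L^2(\Prob)$. The letter $c$ stands for a positive constant and $R(x)$ for a bound of the form $c(1+|x|)^c$. Both may vary between occurrences, but $c$ never depends on $x$, $\theta$, $n$ or the time step.

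\subsection{Assumptions}

ASSUMPTION 1: \textit{The maps $a$, $\gamma$ and $b(\theta,\cdot)$, $\theta\in\Theta$, have a common Lipschitz constant.}

ASSUMPTION 2: \textit{For some $\tau>0$, the law of $X_\tau$ given $X_0=x$ has a density $p(x,y)$ that is bounded on $K\times\R$ for each compact $K$. For each $x$, the set $\gamma(x)\operatorname{supp}F$ is dense in $\R$.}

ASSUMPTION 3 (Ergodicity): \textit{For all $p>0$, $\int_{|z|>1}|z|^pF(dz)$ and $\E|X_0|^p$ are finite. For large $|x|$ we have $xb(\theta_0,x)\le-cx^2$, and $|a(x)|+|\gamma(x)|=o(|x|)$ as $|x|\to\infty$.}

Equation \eqref{E:model} then has a unique solution from each starting point, which is square integrable and Markov (Applebaum, 2009, Chapter 6). By Lemma \ref{L:ergodic} below, $X$ has a unique invariant law $\pi$.

ASSUMPTION 4 (Non-degeneracy): $\inf_xa^2(x)>0$.

ASSUMPTION 5 (Identifiability): \textit{For $\theta\in\Theta\setminus\{\theta_0\}$, $\displaystyle\int\frac{(b(\theta,x)-b(\theta_0,x))^2}{a^2(x)}\,\pi(dx)>0$.}

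ASSUMPTION 6 (Smoothness): \textit{The drift is twice differentiable in $\theta\in\T$, with}
\[
(|b|+|\dot b|+|\ddot b|)(\theta,x)\le c(1+|x|),\qquad|\dot b(\theta,x)-\dot b(\theta,y)|\le c|x-y| .
\]

ASSUMPTION 7: \textit{The Fisher information $\displaystyle I:=\int\frac{\dot b(\theta_0,x)^2}{a^2(x)}\,\pi(dx)$ is positive.}

Assumptions 1 to 6 are in force throughout.

\begin{remark}\label{R:assumptions}
Assumptions 1 to 7 follow, in this order, from Assumptions 1, 2, 3, 5, 6, 7 and 8 of [AG]. For Assumption 6, note that in [AG] the functions $b,\dot b,\ddot b$ are continuous in $\theta$ and have bounded $x$-derivatives. (If $b$ is given only near $\Theta$, a smooth cut-off in $\theta$ extends it to $\T$.) We do not use Assumption 4 of [AG], which asks that $\inf|\gamma|>0$ and that $F$ have a density at most $c|z|^{-1-\alpha}$ with $\alpha\in(0,2)$. Nor do we use derivatives of $a$ or $\gamma$.
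\end{remark}

Fix $x\in\R$. For each $\theta\in\Theta$ let $x+Y_t^\theta$ be the solution of \eqref{E:model} started at $x$. All these solutions are driven by the same $W$ and $L$.

\begin{lemma}\label{L:moments}
For $t\le1$ and $\theta,\theta'\in\Theta$,
\begin{align}
\|Y_t^\theta\|&\le c(1+|x|)\sqrt t,\label{E:m1}\\
\|Y_t^\theta-Y_t^{\theta'}\|&\le c(1+|x|)\,t\,|\theta-\theta'|,\label{E:m2}\\
\|Y_t^\theta-a(x)W_t-\gamma(x)L_t\|&\le c(1+|x|)\,t.\label{E:m3}
\end{align}
Moreover, for each $\beta>0$, $\big\||L_t|\wedge t^\beta\big\|=o(\sqrt t)$ as $t\to0$.
\end{lemma}

\subsection{Ergodic properties}

\begin{lemma}\label{L:ergodic}
Under Assumptions 1 to 3, $\sup_t\E|X_t|^p<\infty$ for all $p>0$. There is a unique invariant law $\pi$, and it has moments of all orders. For each continuous $f$ of polynomial growth, $t^{-1}\int_0^tf(X_s)\,ds\to\pi(f)$ almost surely as $t\to\infty$.
\end{lemma}

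Results of this kind are in (Masuda, 2007), (Gloter, Loukianova, \& Mai, 2018) and [AG]. Direct proofs of both lemmas are given in the Appendix.

\section{The estimator and main results}\label{S:main}

\subsection{Construction of the estimator}

The data are the values of $X$ at deterministic times $0=t_0<\dots<t_n$, which depend on $n$. With $\Delta_{n,i}=t_{i+1}-t_i$, we assume only that
\[
\Delta_n:=\max_{i<n}\Delta_{n,i}\to0,\qquad t_n\to\infty .
\]
Fix $\beta\in(0,\frac12)$ and a compactly supported $C^1$ function $\varphi$ equal to $1$ on $[-1,1]$. It may take negative values, as the oscillating kernels of [AG] do. Put $\phi_h(y)=\varphi(y/h^\beta)$ and
\[
N_{\theta,h}(x)=\E[Y_h^\theta\phi_h(Y_h^\theta)],\qquad D_{\theta,h}(x)=\E[\phi_h(Y_h^\theta)],\qquad m_{\theta,h}(x)=x+\frac{N_{\theta,h}(x)}{D_{\theta,h}(x)} .
\]
Call $k>0$ \emph{admissible} if, for all large $n$ and every step $h=\Delta_{n,i}$,
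\begin{equation}\label{E:adm}
D_{\theta,h}(x)\ge\tfrac12\qquad\text{for all }\theta\in\Theta\text{ and }|x|\le h^{-k}.
\end{equation}

\begin{definition}[Amorino and Gloter]
For an admissible $k$, the contrast is
\[
U_n(\theta)=\sum_{i=0}^{n-1}\frac{\big(X_{t_{i+1}}-m_{\theta,\Delta_{n,i}}(X_{t_i})\big)^2}{a^2(X_{t_i})\,\Delta_{n,i}}\;\phi_{\Delta_{n,i}}(X_{t_{i+1}}-X_{t_i})\,1_{\{|X_{t_i}|\le\Delta_{n,i}^{-k}\}},
\]
and $\hat\theta_n$ is any measurable minimiser of $U_n$ over $\Theta$.
\end{definition}

Minimisers exist for large $n$, since $U_n$ is continuous by \eqref{E:drift} below.

\begin{remark}\label{R:k}
Since $\phi_h(0)=1$ and $|\phi_h'|\le ch^{-\beta}$, inequality \eqref{E:m1} gives
\begin{equation}\label{E:phi}
\E|\phi_h(Y_h^\theta)-1|\le c(1+|x|)\,h^{1/2-\beta}.
\end{equation}
Thus every $k<\frac12-\beta$ is admissible. In [AG] one takes $k<k_0$, where $k_0$ is chosen, in the proofs of their Theorems 2 and 4, so that \eqref{E:adm} holds with $k_0$ in place of $k$. All their values of $k$ are therefore admissible. Their conditions $n\Delta_n=O(t_n)$, and $\beta<\frac13$ when $\alpha\ge1$, are not needed here.
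\end{remark}

\subsection{Main results}

\begin{theorem}[Consistency]\label{T:cons}
Under Assumptions 1 to 6, for every $\beta\in(0,\frac12)$ and every admissible $k$, we have $\hat\theta_n\xrightarrow{\Prob}\theta_0$.
\end{theorem}

To state the limit law, set
\[
Z_n=\frac1{\sqrt{t_n}}\sum_{i=0}^{n-1}\frac{\dot b(\theta_0,X_{t_i})}{a(X_{t_i})}\,(W_{t_{i+1}}-W_{t_i}).
\]

\begin{theorem}[Asymptotic normality]\label{T:norm}
If Assumption 7 holds as well, then
\[
\sqrt{t_n}\,(\hat\theta_n-\theta_0)=I^{-1}Z_n+o_\Prob(1)\xrightarrow{\mathcal L}N(0,I^{-1}).
\]
\end{theorem}

\begin{remark}
The efficiency of $\hat\theta_n$ is deduced in [AG] from the LAN property in (Gloter, Loukianova, \& Mai, 2018). It can also be seen from Theorem \ref{T:norm}. Fix $u$ and let $\psi_n=(b(\theta_0+u/\sqrt{t_n},\cdot)-b(\theta_0,\cdot))/a$. By Girsanov's theorem, the log-likelihood ratio of the whole path on $[0,t_n]$, given $X_0$, is $\int_0^{t_n}\psi_n(X_s)\,dW_s-\frac12\int_0^{t_n}\psi_n^2(X_s)\,ds$. By It\^o's isometry and Lemmas \ref{L:moments} and \ref{L:ergodic}, this is $uZ_n-\frac12u^2I+o_\Prob(1)$. So $Z_n$ is a central sequence, and the expansion in Theorem \ref{T:norm} is the usual characterisation of efficiency in the H\'ajek--Le Cam sense.
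\end{remark}

\section{Limit theorems}\label{S:limit}

We need two limits, and neither involves the truncation. Write
\[
b(\theta,x)-b(\theta_0,x)=(\theta-\theta_0)\,q(\theta,x),\qquad q(\theta,x):=\int_0^1\dot b(\theta_0+s(\theta-\theta_0),x)\,ds,
\]
and define
\[
J_n(\theta)=\frac1{t_n}\sum_{i=0}^{n-1}\Delta_{n,i}\frac{q^2(\theta,X_{t_i})}{a^2(X_{t_i})},\qquad J(\theta)=\int\frac{q^2(\theta,x)}{a^2(x)}\,\pi(dx).
\]
Then $J(\theta_0)=I$, and Assumption 5 says that $J(\theta)>0$ for $\theta\ne\theta_0$.

\begin{proposition}\label{P:limit}
The function $J$ is continuous, $\sup_\Theta|J_n-J|\xrightarrow{\Prob}0$, and $Z_n\xrightarrow{\mathcal L}N(0,I)$.
\end{proposition}

The proof is in Section \ref{A:limit}.

\section{Proof of main results}\label{S:proof}

\subsection{Estimates on one increment}

Fix $x\in\R$ and a step $h\le1$ satisfying \eqref{E:adm}. We drop $x$ and $h$ from $m_{\theta,h}(x)$, $N_{\theta,h}(x)$, $D_{\theta,h}(x)$ and $\phi_h$. If $|x|\le h^{-k}$, put
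\[
d(\theta)=\frac{m_\theta-m_{\theta_0}}h,\qquad\xi=(x+Y_h^{\theta_0}-m_{\theta_0})\,\phi(Y_h^{\theta_0}).
\]
Otherwise put $d(\theta)=\xi=0$. Let
\[
G=a(x)W_h,\qquad\eta(h)=h^{1/2-\beta}+h^k+h^{-1/2}\big\||L_h|\wedge h^\beta\big\| .
\]
By Lemma \ref{L:moments}, $\eta(h)\to0$ as $h\to0$.

\begin{lemma}\label{L:key}
For all $\theta,\theta'\in\Theta$,
\begin{gather}
\big|d(\theta)-d(\theta')-\big(b(\theta,x)-b(\theta',x)\big)\big|\le R(x)\,\eta(h)\,|\theta-\theta'|,\label{E:drift}\\
\E\xi=0,\qquad\|\xi-G\|\le R(x)\,\eta(h)\sqrt h.\label{E:noise}
\end{gather}
\end{lemma}

\begin{proof}
If $|x|>h^{-k}$, then $1\le|x|\eta(h)$ and both claims follow from the linear growth of $\dot b$ and $a$. So let $|x|\le h^{-k}$, and put $g(y)=y\phi(y)$. Since $g'(y)=\varphi(v)+v\varphi'(v)$ with $v=y/h^\beta$,
\begin{equation}\label{E:g}
|g|\le ch^\beta,\qquad|g'|\le c,\qquad|g'(y)-1|\le ch^{-\beta}|y| .
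\end{equation}

\emph{Proof of \eqref{E:drift}.} Write $Y=Y_h^\theta$, $Y'=Y_h^{\theta'}$ and $\delta=b(\theta,x)-b(\theta',x)$. The stochastic integrals in \eqref{E:model} are centred, and $b(\theta,\cdot)-b(\theta',\cdot)$ has Lipschitz constant $c|\theta-\theta'|$. Hence, by \eqref{E:m1} and \eqref{E:m2},
\[
|\E[Y-Y']-h\delta|\le c\int_0^h\Big(\|Y_s^\theta-Y_s^{\theta'}\|+|\theta-\theta'|\,\|Y_s^{\theta'}\|\Big)ds\le R(x)\,h^{3/2}|\theta-\theta'| .
\]
The last bound in \eqref{E:g} and the Cauchy--Schwarz inequality give
\[
\E|g(Y)-g(Y')-(Y-Y')|\le ch^{-\beta}(\|Y\|+\|Y'\|)\,\|Y-Y'\|\le R(x)\,h^{3/2-\beta}|\theta-\theta'| .
\]
Together these show that $|N_\theta-N_{\theta'}-h\delta|\le R(x)h^{3/2-\beta}|\theta-\theta'|$. Now
\[
m_\theta-m_{\theta'}-h\delta=\frac{N_\theta-N_{\theta'}-h\delta}{D_\theta}+\frac{h\delta\,(1-D_\theta)}{D_\theta}+\frac{N_{\theta'}\,(D_{\theta'}-D_\theta)}{D_\theta D_{\theta'}} .
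\]
The denominators are at least $\frac14$. The second numerator obeys the same bound as the first, by \eqref{E:phi} and $|\delta|\le R(x)|\theta-\theta'|$. So does the third, because
\[
|N_{\theta'}|\le c\|Y'\|\le R(x)\sqrt h,\qquad|D_\theta-D_{\theta'}|\le ch^{-\beta}\|Y-Y'\|\le R(x)\,h^{1-\beta}|\theta-\theta'| .
\]
Dividing by $h$ gives \eqref{E:drift}.

\emph{Proof of \eqref{E:noise}.} Now let $Y=Y_h^{\theta_0}$. Then $\xi=g(Y)-\phi(Y)N_{\theta_0}/D_{\theta_0}$, so $\E\xi=0$. Pass from $g(Y)$ to $g(G+\gamma(x)L_h)$, then to $g(G)$, then to $G$. By \eqref{E:g},
\[
|g(Y)-G|\le c\,|Y-G-\gamma(x)L_h|+c\,\big(|\gamma(x)L_h|\wedge h^\beta\big)+c\,h^{-\beta}G^2 .
\]
The three terms have $L^2$ norms at most $R(x)h$ (by \eqref{E:m3}), $R(x)\||L_h|\wedge h^\beta\|$ and $R(x)h^{1-\beta}$. Thus $\|g(Y)-G\|\le R(x)\eta(h)\sqrt h$. The same bound holds for $|N_{\theta_0}|=|\E[g(Y)-G]|$. As $\phi/D_{\theta_0}$ is bounded, \eqref{E:noise} follows.
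\end{proof}

\subsection{Expansion of the contrast}

\begin{proposition}\label{P:expansion}
With $u=\sqrt{t_n}(\theta-\theta_0)$,
\[
\sup_{\theta\in\Theta}\frac{\big|U_n(\theta)-U_n(\theta_0)-J(\theta)u^2+2Z_nu\big|}{1+u^2}\xrightarrow{\Prob}0 .
\]
\end{proposition}

\begin{proof}
Let $d_i,\xi_i,G_i$ be the quantities $d,\xi,G$ for $x=X_{t_i}$, $h=\Delta_{n,i}$ and the increments of $W$ and $L$ after time $t_i$. These increments are independent of $\mathcal F_{t_i}$, so \eqref{E:phi} and Lemma \ref{L:key} hold conditionally on $\mathcal F_{t_i}$. Put $a_i=a(X_{t_i})$, $\varphi_i=\phi_{\Delta_{n,i}}(X_{t_{i+1}}-X_{t_i})$ and $\eta_n=\max_i\eta(\Delta_{n,i})$. Then $\eta_n\to0$, and $\E R(X_{t_i})\le c$ by Lemma \ref{L:ergodic}. Expanding the squares in $U_n$ gives
\begin{align}
U_n(\theta)-U_n(\theta_0)&=\sum_ia_i^{-2}\big[\Delta_{n,i}\,\varphi_i\,d_i(\theta)^2-2d_i(\theta)\xi_i\big]\notag\\
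&=J_n(\theta)u^2-2Z_nu+Q_n(\theta)-2M_n(\theta),\label{E:decomp}
\end{align}
where
\begin{align*}
Q_n(\theta)&=\sum_ia_i^{-2}\Delta_{n,i}\big[\varphi_i\,d_i(\theta)^2-(\theta-\theta_0)^2q^2(\theta,X_{t_i})\big],\\
M_n(\theta)&=\sum_ia_i^{-2}\big[d_i(\theta)\xi_i-(\theta-\theta_0)\,\dot b(\theta_0,X_{t_i})\,G_i\big].
\end{align*}
By Proposition \ref{P:limit}, it remains to bound $Q_n$ and $M_n$.

\emph{The term $Q_n$.} Taking $\theta'=\theta_0$ in \eqref{E:drift}, we get
\[
|Q_n(\theta)|\le u^2\cdot\frac1{t_n}\sum_i\Delta_{n,i}\,R(X_{t_i})\big(\eta_n+|\varphi_i-1|\big).
\]
The factor multiplying $u^2$ does not depend on $\theta$, and by \eqref{E:phi} its mean is at most $c\eta_n$.

\emph{The term $M_n$.} By \eqref{E:drift}, the function $d_i-b(\cdot,X_{t_i})$ is Lipschitz on $\Theta$ with constant $R(X_{t_i})\eta_n$. If $\Theta$ is not an interval, interpolate this function linearly across the gaps. This keeps the constant and defines $d_i$ on $\T$. Let $\dot d_i(s)=\limsup_{j\to\infty}j\,(d_i(s+1/j)-d_i(s))$, a jointly measurable version of the almost everywhere derivative. The bound on $\ddot b$ gives
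\[
|\dot d_i(s)-\dot b(\theta_0,X_{t_i})|\le R(X_{t_i})\,(\eta_n+|s-\theta_0|).
\]
Since $d_i(\theta_0)=0$, we have $M_n(\theta)=\int_{\theta_0}^\theta\dot M_n(s)\,ds$, where
\[
\dot M_n(s)=\sum_ia_i^{-2}\Big[\dot d_i(s)\,(\xi_i-G_i)+\big(\dot d_i(s)-\dot b(\theta_0,X_{t_i})\big)G_i\Big].
\]
By \eqref{E:noise}, for fixed $s$ the summands are martingale differences, and the $i$-th has second moment at most $c\Delta_{n,i}(\eta_n+|s-\theta_0|)^2$. Therefore
\[
\|\dot M_n(s)\|\le c\sqrt{t_n}\,(\eta_n+|s-\theta_0|).
\]
For $s$ between $\theta_0$ and $\theta$ we have $t_n(s-\theta_0)^2\le u^2$. Hence
\[
\E\sup_{\theta\in\Theta}\frac{|M_n(\theta)|}{1+u^2}\le\int_\T\frac{\E|\dot M_n(s)|}{1+t_n(s-\theta_0)^2}\,ds\le c\Big(\eta_n+\frac{\log t_n}{\sqrt{t_n}}\Big)\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Consistency of the estimator}

\begin{proof}[Proof of Theorem \ref{T:cons}]
Insert Proposition \ref{P:expansion} in the inequality $U_n(\hat\theta_n)\le U_n(\theta_0)$ and divide by $t_n$. As $\Theta$ is bounded and $Z_n=O_\Prob(1)$, we find
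\[
(\hat\theta_n-\theta_0)^2J(\hat\theta_n)\le2\,t_n^{-1/2}Z_n(\hat\theta_n-\theta_0)+o_\Prob(1)=o_\Prob(1).
\]
The function $(\theta-\theta_0)^2J(\theta)$ is continuous on the compact set $\Theta$ and positive except at $\theta_0$. Hence $\hat\theta_n\xrightarrow{\Prob}\theta_0$.
\end{proof}

\subsection{Asymptotic normality of the estimator}

\begin{proof}[Proof of Theorem \ref{T:norm}]
Let $\hat u_n=\sqrt{t_n}(\hat\theta_n-\theta_0)$ and $v_n=Z_n/I=O_\Prob(1)$. Since $\theta_0$ is interior, $\theta_n:=\theta_0+v_n/\sqrt{t_n}$ lies in $\Theta$ with probability tending to one, and we work on that event. Both $J(\hat\theta_n)$ and $J(\theta_n)$ tend to $I$ in probability. Proposition \ref{P:expansion}, applied at these two points, gives
\[
0\ge U_n(\hat\theta_n)-U_n(\theta_n)=I(\hat u_n-v_n)^2+o_\Prob(1)\,(1+\hat u_n^2+v_n^2).
\]
As $\hat u_n^2\le2(\hat u_n-v_n)^2+2v_n^2$, it follows that $(I-o_\Prob(1))(\hat u_n-v_n)^2\le o_\Prob(1)$. Thus $\hat u_n=Z_n/I+o_\Prob(1)$, and Proposition \ref{P:limit} gives the limit law.
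\end{proof}

\begin{remark}
The proof also covers the approximate contrasts of [AG, Proposition 1]. Replace $m$ by $\widetilde m$, where for $|x|\le h^{-k}$ the difference $\widetilde m_{\theta,h}(x)-m_{\theta,h}(x)$ is bounded by $R(x)h^\rho$ and has Lipschitz constant $R(x)h^{1+\epsilon}$ in $\theta$, with $\rho>1$ and $\epsilon>0$. Then \eqref{E:drift} holds with $\eta(h)+h^\epsilon$, and $\xi_i$ changes by at most $R(X_{t_i})\Delta_{n,i}^\rho$. This adds to \eqref{E:decomp} a term bounded by $|u|\,O_\Prob(\sqrt{t_n}\,\Delta_n^{\rho-1})$, uniformly in $\theta$. Since $t_n\le n\Delta_n$, both theorems persist when $\sqrt n\,\Delta_n^{\rho-1/2}\to0$.
\end{remark}

\section*{References}

[AG] Amorino, C., \& Gloter, A. (2020). Contrast function estimation for the drift parameter of ergodic jump diffusion process. \textit{Scandinavian Journal of Statistics}, 47, 279--346. Numbering refers to arXiv:1807.08965.

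Amorino, C., \& Gloter, A. (2021). Joint estimation for volatility and drift parameters of ergodic jump diffusion processes via contrast function. \textit{Statistical Inference for Stochastic Processes}, 24, 61--148.

Applebaum, D. (2009). \textit{L\'evy Processes and Stochastic Calculus} (2nd ed.). Cambridge University Press.

Bibby, B. M., \& S{\o}rensen, M. (1995). Martingale estimation functions for discretely observed diffusion processes. \textit{Bernoulli}, 1, 17--39.

Da Prato, G., \& Zabczyk, J. (1996). \textit{Ergodicity for Infinite Dimensional Systems}. Cambridge University Press.

Ditlevsen, S., \& Greenwood, P. (2013). The Morris--Lecar neuron model embeds a leaky integrate-and-fire model. \textit{Journal of Mathematical Biology}, 67, 239--259.

Florens-Zmirou, D. (1989). Approximate discrete-time schemes for statistics of diffusion processes. \textit{Statistics}, 20, 547--557.

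Gloter, A., Loukianova, D., \& Mai, H. (2018). Jump filtering and efficient drift estimation for L\'evy-driven SDEs. \textit{Annals of Statistics}, 46, 1445--1480.

Jacod, J., \& Protter, P. (2012). \textit{Discretization of Processes}. Springer.

Jakobsen, N. M., \& S{\o}rensen, M. (2019). Estimating functions for jump-diffusions. \textit{Stochastic Processes and their Applications}, 129, 3282--3318.

Kessler, M. (1997). Estimation of an ergodic diffusion from discrete observations. \textit{Scandinavian Journal of Statistics}, 24, 211--229.

Masuda, H. (2007). Ergodicity and exponential $\beta$-mixing bounds for multidimensional diffusions with jumps. \textit{Stochastic Processes and their Applications}, 117, 35--56. Erratum: 119 (2009), 676--678.

Merton, R. C. (1976). Option pricing when underlying stock returns are discontinuous. \textit{Journal of Financial Economics}, 3, 125--144.

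Mies, F. (2021). Estimation of state-dependent jump activity and drift for Markovian semimartingales. \textit{Journal of Statistical Planning and Inference}, 210, 114--140.

Pollard, D. (1985). New ways to prove central limit theorems. \textit{Econometric Theory}, 1, 295--313.

Revuz, D., \& Yor, M. (1999). \textit{Continuous Martingales and Brownian Motion} (3rd ed.). Springer.

Shimizu, Y. (2006). M-estimation for discretely observed ergodic diffusion processes with infinitely many jumps. \textit{Statistical Inference for Stochastic Processes}, 9, 179--225.

Shimizu, Y., \& Yoshida, N. (2006). Estimation of parameters for diffusion processes with jumps from discrete observations. \textit{Statistical Inference for Stochastic Processes}, 9, 227--277.

Yoshida, N. (1992). Estimation for diffusion processes from discrete observation. \textit{Journal of Multivariate Analysis}, 41, 220--242.

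Yoshida, N. (2011). Polynomial type large deviation inequalities and quasi-likelihood analysis for stochastic differential equations. \textit{Annals of the Institute of Statistical Mathematics}, 63, 431--479.

\appendix
\section{Appendix}

The arguments below are classical. They are included to make the proof self-contained.

\subsection{Proof of Lemma \ref{L:moments}}

Let $v_1(t),v_2(t),v_3(t)$ be the squares of the left-hand sides of \eqref{E:m1}--\eqref{E:m3}, and let $w=1+|x|$. Apply the Cauchy--Schwarz inequality to the drift in \eqref{E:model} and It\^o's isometry to the stochastic integrals, recalling that $\int z^2F(dz)<\infty$. This gives $v_1(t)\le cw^2t+c\int_0^tv_1$, and \eqref{E:m1} follows by Gronwall's lemma. In the same way, using \eqref{E:m1},
\[
v_2(t)\le cw^2t^2|\theta-\theta'|^2+c\int_0^tv_2,\qquad v_3(t)\le cw^2t^2+c\int_0^tv_1 ,
\]
which yield \eqref{E:m2} and \eqref{E:m3}.

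For the last claim, split $L=L'+L''$ into the compensated jumps of size at most $r$ and larger than $r$. Then $(|L_t|\wedge t^\beta)^2\le2(L_t')^2+2t^\beta|L_t''|$, so
\[
t^{-1}\,\E\big[(|L_t|\wedge t^\beta)^2\big]\le2\int_{|z|\le r}z^2F(dz)+4t^\beta\int_{|z|>r}|z|\,F(dz).
\]
Let $t\to0$ and then $r\to0$. \qed

\subsection{Proof of Lemma \ref{L:ergodic}}

We follow the method of Doob and Khas'minskii; see (Da Prato \& Zabczyk, 1996, Chapters 3 and 4). Let $(P_t)$ be the semigroup of $X$. It preserves bounded continuous functions, because the solution is $L^2$-continuous in its starting point. Its generator is
\[
Af(x)=b(\theta_0,x)f'(x)+\tfrac12a^2(x)f''(x)+\int\big[f(x+\gamma(x)z)-f(x)-\gamma(x)zf'(x)\big]F(dz).
\]

\emph{Moments and existence of $\pi$.} Let $V(x)=x^p$ with $p\ge2$ even. By the binomial formula and Assumption 3, $AV(x)=px^{p-1}b(\theta_0,x)+o(x^p)$ at infinity, so $AV\le c_1-c_2V$ with $c_1,c_2>0$. It\^o's formula for $e^{c_2t}V(X_t)$, localisation and Fatou's lemma give $\E V(X_t)\le\E V(X_0)+c_1/c_2$. The laws $t^{-1}\int_0^t\Prob(X_s\in\cdot)\,ds$ thus have a weak limit point $\pi$ as $t\to\infty$. It has all moments, and it is invariant by the Krylov--Bogoliubov theorem.

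\emph{The support of $\pi$ is $\R$.} Otherwise take a nonzero smooth $f\ge0$ with compact support disjoint from $\operatorname{supp}\pi$. For $x\in\operatorname{supp}\pi$ we have $Af(x)=\int f(x+\gamma(x)z)F(dz)$, which is positive by Assumption 2. But It\^o's formula for the stationary process gives $\pi(Af)=0$, a contradiction.

\emph{$P_\tau f$ is continuous for every bounded Borel $f$.} Choose uniformly bounded continuous functions $f_j$ converging to $f$ in $L^1_{\rm loc}(dy)$. For $x$ in a compact set, the laws $p(x,y)\,dy$ are tight and have uniformly bounded densities. So $P_\tau f_j\to P_\tau f$ locally uniformly.

\emph{Conclusion.} Let $B$ be a shift-invariant set of paths and $H(x)=\Prob_x(B)$. Then $H=P_\tau H$ is continuous. Under $\Prob_\pi$, the martingale $H(X_j)$ converges to $1_B$ and its law does not depend on $j$. Hence $H\in\{0,1\}$ $\pi$-almost everywhere. By continuity, full support and the connectedness of $\R$, either $H\equiv0$ or $H\equiv1$. In particular the stationary process is ergodic. By Birkhoff's theorem, the shift-invariant event $\{t^{-1}\int_0^tf(X_s)\,ds\to\pi(f)\}$ has probability one under $\Prob_\pi$. Its function $H$ is therefore identically $1$, so the event has probability one under every initial law. Starting from any invariant law and taking expectations for bounded $f$ shows that this law is $\pi$. \qed

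\subsection{Proof of Proposition \ref{P:limit}}\label{A:limit}

The function $1/a$ is bounded and Lipschitz. By Assumption 6, $f=q^2/a^2$ therefore satisfies
\[
|f(\theta,x)-f(\theta',y)|\le c(1+x^2+y^2)\big(|x-y|+|\theta-\theta'|\big).
\]
By \eqref{E:m1}, Lemma \ref{L:ergodic} and the Cauchy--Schwarz inequality, $\E|f(\theta,X_s)-f(\theta,X_{t_i})|\le c\sqrt{\Delta_n}$ for $s\in[t_i,t_{i+1}]$. Hence, for each $\theta$,
\[
J_n(\theta)=\frac1{t_n}\int_0^{t_n}f(\theta,X_s)\,ds+o_\Prob(1)\xrightarrow{\Prob}J(\theta).
\]
The function $J$ is Lipschitz, and the Lipschitz constants of the $J_n$ are bounded in $L^1$. Approximating $\Theta$ by a finite net makes the convergence uniform.

Finally, $Z_n$ is the integral against $W$ of an adapted step process on $[0,t_n]$, with quadratic variation $J_n(\theta_0)$. Extend the integrand by $1$ after $t_n$. A continuous local martingale that starts at zero and has unbounded quadratic variation is a Brownian motion evaluated at that quadratic variation (Revuz \& Yor, 1999, Theorem V.1.6). So $Z_n=B^n(J_n(\theta_0))$ for some standard Brownian motion $B^n$. For $\epsilon,r>0$,
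\[
\Prob\big(|Z_n-B^n(I)|>\epsilon\big)\le\Prob\big(|J_n(\theta_0)-I|>r\big)+\Prob\Big(\sup_{s\ge0,\,|s-I|\le r}|W_s-W_I|>\epsilon\Big).
\]
Let $n\to\infty$ and then $r\to0$. Since $B^n(I)$ has law $N(0,I)$, the proof is complete. \qed

\end{document}
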